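# Spectral recovery of Gaussian mixture block models at the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian mixture block model, each vertex carries a hidden vector drawn from a mixture of two Gaussians, and two vertices are adjacent when their vectors have a large inner product. A semidefinite program is known to recover the two communities exactly under signal conditions with large constants. Whether a purely spectral algorithm can do so was left open. We show that it can, and that it reaches the information-theoretic threshold, which we determine. Let $K$ be the error exponent of the Gaussian mixture, and let $J$ be that of the stochastic block model with the same edge marginals. The threshold is $1/K+1/J=1/\log n$. Above it, the signs of one eigenvector of a signed adjacency matrix give all the labels. Below it, every estimator fails. The result holds at all densities $\log n/n\le p\le 1/2$, provided that the separation $\mu$ of the means satisfies $\mu^2\log n\log(1/p)\to0$.

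## 1 Introduction

Exact recovery is well understood in the symmetric stochastic block model (SBM), whose edges are independent given the labels. The threshold was found in [1, 11], and Abbe, Fan, Wang and Zhong [3] showed that a single eigenvector attains it. Dhara, Gaudio, Mossel and Sandon [6] extended this to censored graphs. They weight present and absent edges so that each coordinate of the top eigenvector reproduces the statistic of a genie who knows all the other labels.

Many networks arise differently: vertices have features, and similar vertices are joined. Li and Schramm [9] proposed the *Gaussian mixture block model* (GMBM) for this situation. They gave conditions, including a latent dimension $d\gg\log^{16}n$, under which a spectral method labels most vertices correctly. Fernandez and Zhu [7] recently obtained exact recovery by semidefinite programming, assuming $np\ge C\log n$, $\mu^2d\ge C\log n$ and further signal conditions. They leave exact recovery by a purely spectral algorithm as an open problem. These guarantees also do not locate the threshold.

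> **Question:** Where is the exact recovery threshold of the GMBM, and does an eigenvector reach it without a clean-up step?

We answer both parts under assumption (2.1) below:

- ▷ the threshold is given by a harmonic sum of the Gaussian mixture exponent and the SBM exponent, and
- ▷ the signs of the top eigenvector of a signed adjacency matrix attain it.

We follow the strategy of [6]. For achievability, we compare the eigenvector entrywise with a genie's statistic. For impossibility, we find vertices whose neighborhoods lie halfway between the two communities. In the SBM, both steps rely on each row of the adjacency matrix being independent of the remaining graph. In the GMBM, once the other latent vectors are fixed, an entire row is a function of one $d$-dimensional vector. We replace independence by two tools. The first is a concentration inequality for a row against weights that may depend on all the other latent vectors. The second is a deformation of one latent vector that reverses its label without changing any edge.

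## 2 Model and main results

### 2.1 Model description.

**Definition 2.1 (GMBM).** The parameters $d$, $p$ and $\mu>0$ may depend on $n$. Put $s=\mu\sqrt d$. Draw independent uniform labels $\sigma_1,\dots,\sigma_n\in\{\pm1\}$, and then independent vectors $z_i\sim N(s\sigma_ie_1,I_d)$. For $i\ne j$ let
$$A_{ij}=\mathbf 1\{\langle z_i,z_j\rangle\ge\theta\},$$
where $\theta$ is chosen so that $\mathbb P(A_{ij}=1)=p$. Dividing the $z_i$ by $\sqrt d$ gives the normalization of [9].

**Objective.** Only $A$ is observed. An estimator $\hat\sigma$ achieves exact recovery if $\mathbb P(\hat\sigma=\pm\sigma)\to1$.

We assume throughout that
$$\frac{\log n}{n}\le p\le\frac12,\qquad \mu^2\log n\,\log(1/p)\to0.\tag{2.1}$$
The second condition holds whenever $\mu=o(1/\log n)$. There is no upper bound on $d$.

### 2.2 Optimality of the spectral algorithm.

Let $p_\pm=\mathbb P(A_{ij}=1\mid\sigma_i\sigma_j=\pm1)$, and define
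$$K=\frac{\mu^2d}{2},\qquad J=\frac n2\Big[(\sqrt{p_+}-\sqrt{p_-})^2+(\sqrt{1-p_+}-\sqrt{1-p_-})^2\Big],\qquad I=\frac{KJ}{K+J}.$$
An observer of the latent vectors needs $K>\log n$. An observer of an SBM with parameters $p_\pm$ needs $J>\log n$. In the GMBM the two sources of noise add.

**Theorem 2.1.** *Fix $\varepsilon>0$. If $I\le(1-\varepsilon)\log n$, then $\mathbb P(\hat\sigma=\pm\sigma)\to0$ for every estimator $\hat\sigma$.*

Let $M$ have zero diagonal and
$$M_{ij}=\begin{cases}1-p&\text{if }\{i,j\}\text{ is present},\\-p&\text{if }\{i,j\}\text{ is absent}.\end{cases}$$
Up to scale, this is the encoding of [6] in the limit $p_+/p_-\to1$. It uses neither $d$ nor $\mu$.

**Theorem 2.2.** *Fix $\varepsilon>0$, and let $u$ be the top eigenvector of $M$. If $I\ge(1+\varepsilon)\log n$, then $\operatorname{sign}(u)$ achieves exact recovery.*

The threshold can be written in the original parameters. Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail.

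**Corollary 2.1.** *(a) Suppose $np\gg\log n$. Define*
$$N=\frac{n\,\phi(\bar\Phi^{-1}(p))^2}{p(1-p)},\qquad \mu_*^2=\frac{\log n}{d}\left(1+\sqrt{1+\frac{2d}{N\log n}}\right).$$
*The spectral algorithm succeeds if $\mu\ge(1+\varepsilon)\mu_*$, and every estimator fails if $\mu\le(1-\varepsilon)\mu_*$.*

*(b) Suppose $np=c\log n$ with $c\ge1$ fixed, $d\gg\log^3n$, and $\mu^2\sqrt{2d\log n}\to\gamma\in(0,\infty)$. The spectral algorithm succeeds if $c(1-1/\cosh\gamma)>1$, and every estimator fails if $c(1-1/\cosh\gamma)<1$.*

With $n$ in place of $N$, part (a) is Ndaoud's threshold [12] for clustering observed Gaussian vectors with an unknown mean direction (see also [2]). Thus reducing each inner product to one bit multiplies the sample size by exactly the Fisher information of that bit. At $p=1/2$ this factor is $2/\pi$.

**Remark 2.1.** The value $\mu_*$ satisfies (2.1) as soon as $d\gg\log^2n\log(1/p)$. We make no claim about the threshold in lower dimensions, or about separations larger than (2.1) allows.

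**Organization.** Section 3 estimates the edge probabilities and deduces Corollary 2.1. Sections 4 and 5 prove Theorems 2.1 and 2.2. The supporting lemmas are proved in the appendices.

## 3 Notation and preliminaries

Write $L=\log n$ and $\ell=\log(1/p)$. The symbols $\lesssim$ and $\asymp$ hide constant factors, and $a\sim b$ means $a/b\to1$. We use $O_P$ and $o_P$ for bounds in probability. It suffices to prove each theorem along a subsequence of an arbitrary subsequence, so we assume when convenient that a ratio of parameters converges in $[0,\infty]$.

Let $\Delta=(p_+-p_-)/2$. Since $p_\pm=p\pm\Delta$,
$$\frac{n\Delta^2}{2p(1-p)}\le J\le\frac{n\Delta^2}{p(1-p)},\tag{3.1}$$
and the first inequality is an asymptotic equality if $\Delta=o(p)$.

Unless stated otherwise, we assume $s^2\ge L$. This holds in Theorem 2.2, and Theorem 2.1 will be reduced to this case. Put $\kappa=\mu\sqrt\ell$ and $\beta=s\kappa=s^2\sqrt{\ell/d}$. By (2.1), for large $n$,
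$$L\sqrt{\ell/d}\le\kappa\sqrt L\le\min(1,\beta),\qquad \kappa\sqrt L\to0.\tag{3.2}$$
Since $p\le1/2$, we have $\theta\ge0$. Let $t_0=\theta/\sqrt d$ and $t_\pm=t_0\mp s^2/\sqrt d$.

Write $z_i=(x_i,g_i)\in\mathbb R\times\mathbb R^D$, where $D=d-1$, and let $\hat g_i=g_i/|g_i|$. We call $\mathcal R=(\sigma_i,x_i,|g_i|)_{i\le n}$ the *radial data*. Given $\mathcal R$, the $\hat g_i$ are independent and uniform on the unit sphere $\mathbb S\subset\mathbb R^D$, and
$$A_{ij}=\mathbf 1\{\sqrt D\langle\hat g_i,\hat g_j\rangle\ge t_{ij}\},\qquad t_{ij}=\frac{\sqrt D(\theta-x_ix_j)}{|g_i||g_j|}.$$
By rotation invariance, the entries of any single row are independent given $\mathcal R$. We use three conditional edge probabilities:
$$P_{ij}=\mathbb P(A_{ij}=1\mid\mathcal R),\qquad \tilde P_{ij}=\bar\Phi\Big(\frac{\theta-x_ix_j}{|g_i|}\Big),\qquad P_i^\pm=\bar\Phi\Big(\frac{\theta\mp s\sigma_ix_i}{|z_i|}\Big).$$
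The second conditions on $(z_i,x_j)$. The third conditions on $(\sigma_i,z_i)$ and $\sigma_j=\pm\sigma_i$.

The variable $\zeta_i=1+|x_i-s\sigma_i|+\big||g_i|-\sqrt d\big|$ has Gaussian tails. Call $i$ *regular* if $\zeta_i\le C_0\sqrt L$, where $C_0\geq4$ is a constant for which this fails with probability at most $n^{-10}$.

Mills' inequality shows that, for fixed $k\ge0$,
$$\bar\Phi(t)\lesssim p\quad\Longrightarrow\quad |t|^k\phi(t)\lesssim p\ell^{(k+1)/2},\quad\int_t^\infty|y|^k\phi(y)\,dy\lesssim p\ell^{k/2}.\tag{3.3}$$
The density of $\sqrt D\langle\hat g_i,\hat g_j\rangle$ is $\psi(t)=c_D(1-t^2/D)_+^{(D-3)/2}$, with $c_D=(2\pi)^{-1/2}+O(1/D)$. Expanding its logarithm gives, for all $t$,
$$\psi(t)\lesssim\phi(t),\qquad|\psi(t)-\phi(t)|\lesssim(1+t^4)\phi(t)/d.\tag{3.4}$$

**Lemma 3.1.** *Let $i,j$ be regular.*

*(a) We have $|P_i^\pm-\bar\Phi(t_\pm)|\lesssim p\kappa\zeta_i$. Each of $P_{ij}$, $\tilde P_{ij}$ and $\bar\Phi(t_{ij})$ is within $O(p\kappa(\zeta_i+\zeta_j))$ of $\bar\Phi(t_{\sigma_i\sigma_j})$. All these errors are $o(p)$.*

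*(b) We have $\bar\Phi(t_+)\asymp p$ and $|p_\pm-\bar\Phi(t_\pm)|\lesssim p\kappa+n^{-10}$.*

*(c) Let $\Delta_0=(\bar\Phi(t_+)-\bar\Phi(t_-))/2$. Then $\Delta_0\asymp p\min(1,\beta)$ and $\Delta=(1+o(1))\Delta_0+O(n^{-10})$. If $\beta\to0$, then $\bar\Phi(t_0)\sim p$ and $\Delta_0\sim\phi(t_0)s^2/\sqrt d$.*

The proof is in Appendix A.

*Proof of Corollary 2.1.* (a) If $s^2<L$, then $\mu<\mu_*$ and $I<L/2$, so Theorem 2.1 applies. Let $s^2\geq L$. If $\beta\to0$, then (3.1) and Lemma 3.1 give $J=(1+o(1))Ns^4/(2d)+o(1)$. The claim follows because $s=\mu_*\sqrt d$ solves $2/s^2+2d/(Ns^4)=1/L$. If $\beta\gtrsim1$, then $K=\beta^2/(2\kappa^2)$, $J\asymp np$ and $Ns^4/d\asymp np\beta^2$ are all $\gg L$. Hence $I\gg L$ and $\mu\gg\mu_*$.

(b) Here $K\gg L$, $t_0\sim\sqrt{2L}$ and $p_+/p_-\to e^{2\gamma}$. Therefore $I\sim J\sim np(1-1/\cosh\gamma)$. ∎

## 4 Impossibility of exact recovery

We plant a vertex that attaches to both communities at the same rate, and show that the planting is undetectable when $I<L$. We then reverse the label of this vertex and move its latent vector so that the graph stays the same. The move lowers the density of the configuration by at most a small power of $n$.

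### 4.1 Sufficient condition for impossibility.

The probability space below may include auxiliary variables that the estimator does not see.

**Proposition 4.1.** *Fix $c<1$. For each $i$, let $\mathbb Q_i$ be a probability measure with density $W_i$ relative to $\mathbb P$. Let $R_i\ge0$, and let $\mathcal T_i$ be an injective map on $\{R_i>0\}$ with $\mathbb P(\mathcal T_i(E))=\mathbb E[R_i\mathbf 1_E]$ for all events $E\subset\{R_i>0\}$. Suppose that, uniformly in $i\ne k$:*

1. *$\mathcal T_i$ preserves $A$, reverses $\sigma_i$ and fixes the other labels;*
2. *$\mathbb Q_i\big(W_i\le n^c\min(1,R_i)\big)\to1$;*
3. *$\mathbb E[W_iW_k]\le1+o(1)$.*

*Then every estimator succeeds with probability $o(1)$.*

*Proof.* We may take the estimator to be deterministic. Let $\mathcal S$ be the event of success. Let $\mathcal S_i$ be the event that, up to a global sign, the output errs exactly at $i$. The $\mathcal S_i$ are disjoint for $n\ge3$, and $\mathcal T_i$ maps $\mathcal S\cap\{R_i>0\}$ into $\mathcal S_i$. Hence
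$$\frac1n\sum_i\mathbb Q_i(\mathcal S)\le n^{c-1}\sum_i\mathbb E[R_i\mathbf 1_{\mathcal S}]+o(1)\le n^{c-1}\sum_i\mathbb P(\mathcal S_i)+o(1)=o(1).$$
The variable $\bar W=\frac1n\sum_iW_i\mathbf 1\{W_i\le n^c\}$ has mean $1-o(1)$ and second moment at most $n^{c-1}+1+o(1)$. So $\bar W\to1$ in $L^2$, and $\mathbb P(\mathcal S)\le\mathbb E[\bar W\mathbf 1_{\mathcal S}]+o(1)=o(1)$. ∎

### 4.2 Proof of impossibility.

*Proof of Theorem 2.1.* **Reductions.** Even an observer of all the $z_i$ succeeds with probability at most $2(1-\bar\Phi(s))^n$. This tends to zero if $\lim K/L<1$. So assume $K\ge(1-o(1))L$. Then $s^2\ge L$, and $I\le(1-\varepsilon)L$ forces $J=O(L)$. By (3.1) and Lemma 3.1, $np\min(1,\beta^2)=O(L)$.

If $\beta\to\infty$, then $p\to0$ and $p_-=o(p)$. This gives $J\sim np\ge L$ and $K\gg L$, contradicting the hypothesis. Using (3.2), we conclude that
$$\beta=O(1),\qquad np\beta^2=O(L),\qquad np\ell=O(d/L).\tag{4.1}$$

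From now on, $\mathbb P$ is conditioned on $|x_j-s\sigma_j|\le3\sqrt L$ for all $j$. This event has probability $1-o(1)$. The conditioning preserves independence across vertices and the symmetry $(\sigma_j,x_j)\mapsto(-\sigma_j,-x_j)$, and it ensures $|x_j|\lesssim s$.

**The planted measure.** Let $\alpha=K/(K+J)$, so that $K(1-\alpha)^2+J\alpha^2=I$. In particular, $(1-\alpha)s\le\sqrt{2L}$. The event
$$E_i=\big\{\sigma_ix_i\in[\alpha s,\alpha s+1],\ \big||g_i|-\sqrt d\big|\le1\big\}$$
has probability $\gtrsim e^{-K(1-\alpha)^2}$. Set $q=\bar\Phi(t_0)$ if $\beta\to0$, and $q=\sqrt{p_+p_-}$ if $\beta\asymp1$. Define
$$W_i=\frac{\mathbf 1_{E_i}}{\mathbb P(E_i)}\prod_{j\ne i}\tau_{ij},\qquad \tau_{ij}=A_{ij}\frac q{\tilde P_{ij}}+(1-A_{ij})\frac{1-q}{1-\tilde P_{ij}}.$$
Given $z_i$ and all the $x_j$, the factors $\tau_{ij}$ are independent with mean one. Thus $W_i$ is a density, and under $\mathbb Q_i$ vertex $i$ is joined to each other vertex with probability $q$.

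If $\beta\to0$, Taylor expansion and (3.3) give, on $E_i$,
$$\tilde P_{ij}=q+\phi(t_0)\frac{x_ix_j}{\sqrt d}+O\Big(p\beta^2+\frac{p\ell}{\sqrt d}\Big)=q+\Delta_0\frac{x_ix_j}{s^2}+o(p\beta).$$
If $\beta\asymp1$, then $np\asymp L$, $\alpha\to1$ and $\tilde P_{ij}\sim p_{\sigma_i\sigma_j}\asymp p$. In both cases $\tilde P_{ij}\asymp q\asymp p$ and $|\tilde P_{ij}-q|\lesssim p\beta$. Averaging the Bernoulli relative entropy over $x_j$ gives, in both cases,
$$n\,\mathbb E_{x_j}D_{\rm KL}(q\,\|\,\tilde P_{ij})=\alpha^2J+o(L).$$
Under $\mathbb Q_i$ and given $z_i$, the sum $\sum_j\log\tau_{ij}$ has independent terms and variance $O(np\beta^2)=O(L)$. Therefore
$$\log W_i\le I+o_P(L)\quad\text{under }\mathbb Q_i.\tag{4.2}$$

For condition 3, let $\rho=\langle\hat g_i,\hat g_k\rangle$ and $j\notin\{i,k\}$. Given $z_i,z_k,x_j$, the factors $\tau_{ij}$ and $\tau_{kj}$ are functions of two standard Gaussians with correlation $\rho$. Each has mean one and variance $O(p\beta^2)$. Their Hermite expansions give $\mathbb E[\tau_{ij}\tau_{kj}\mid z_i,z_k]\le1+C|\rho|p\beta^2$. Hence
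$$\mathbb E[W_iW_k]\le\mathbb E\big[\tau_{ik}\tau_{ki}e^{CL|\rho|}\mid E_i\cap E_k\big].$$
The variable $\rho$ is independent of $E_i\cap E_k$, and $d\gg L^2$, so $e^{CL|\rho|}\to1$ in $L^2$. The product $\tau_{ik}\tau_{ki}$ is bounded. It equals $1+O(\beta)$ when $\beta\to0$. When $\beta\asymp1$, it equals $1+O(p)$ outside an event of probability $O(p)=o(1)$. Condition 3 follows.

**The map.** Fix $i$. Write $g=g_i$, $y_j=\langle g,g_j\rangle/\sqrt d$, and
$$t_j=t_0-x_ix_j/\sqrt d,\qquad t_j'=t_0+x_ix_j/\sqrt d.$$
Then $A_{ij}=\mathbf 1\{y_j\ge t_j\}$. Reversing $x_i$ replaces $t_j$ by $t_j'$, and both are $t_0+O(\beta/\sqrt\ell)$. We want to compensate by changing the $y_j$. As $d$ may be smaller than $n$, we can prescribe only some of them.

If $p\asymp1$, put $w\equiv1$. If $p\to0$, fix a large constant $h$ and put
$$t_*=t_0-h/\sqrt\ell,\qquad w(y)=\exp\big(-\ell(t_*-y)_+^2\big).$$
For large $h$, all $t_j$ and $t_j'$ exceed $t_*$. The auxiliary variable is a set $S$ that contains each $j\ne i$ independently with probability $w(y_j)$. It contains every neighbor of $i$.

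Let $F(y)=\int_{-\infty}^yw\phi$, $\pi=F(\infty)$ and $\bar F=\pi-F$. If $p\to0$, then $t_0\sim\sqrt{2\ell}$. Hence $e^hp\lesssim\pi\le C_hp$, where the implicit constant does not depend on $h$. Define an increasing bijection $T_j$ of $\mathbb R$ by
$$\frac{F(T_jy)}{F(y)}=\frac{F(t_j')}{F(t_j)}\quad(y<t_j),\qquad \frac{\bar F(T_jy)}{\bar F(y)}=\frac{\bar F(t_j')}{\bar F(t_j)}\quad(y\ge t_j).$$
Then $T_jt_j=t_j'$. Let $r_j(y)$ be the ratio that applies at $y$. We have
$$(w\phi)(T_jy)\,T_j'(y)=r_j(y)\,(w\phi)(y),\qquad |T_jy-y|\le|t_j'-t_j|\lesssim\beta/\sqrt\ell.\tag{4.3}$$
The identity follows by differentiation. The inequality holds because $w\phi$ is log-concave, so that the slopes of $\log F$ and $\log\bar F$ grow in absolute value as one moves into their respective tails.

Suppose $|S|\le d-2$. Let $g'$ be the unique vector with
$$g'-g\in\operatorname{span}(g_j:j\in S),\qquad \langle g',g_j\rangle/\sqrt d=T_jy_j\quad(j\in S).$$
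Put $y_j'=\langle g',g_j\rangle/\sqrt d$ for all $j\ne i$. Let $\mathcal T_i$ replace $(\sigma_i,x_i,g)$ by $(-\sigma_i,-x_i,g')$ and fix everything else, including $S$. The map $g\mapsto g'$ is a bijection with Jacobian $\prod_{j\in S}T_j'(y_j)$. So the change of variables formula in Proposition 4.1 holds with
$$R_i=e^{-(|g'|^2-|g|^2)/2}\prod_{j\in S}\frac{w(y_j')T_j'(y_j)}{w(y_j)}\prod_{k\notin S\cup\{i\}}\frac{1-w(y_k')}{1-w(y_k)}.\tag{4.4}$$
Set $R_i=0$ if $|S|>d-2$.

The edges from $i$ to $S$ are preserved by construction. If $R_i>0$, then $y_k,y_k'<t_*$ for every other $k$, so $k$ is a non-neighbor both before and after. This proves condition 1.

**Lemma 4.1.** *If $h$ is large enough, then $\log R_i\ge-\varepsilon L/4-o_P(L)$ under $\mathbb Q_i$.*

We prove the lemma in Appendix B. With (4.2), it gives condition 2 for $c=1-\varepsilon/2$. Proposition 4.1 completes the proof. ∎

## 5 Analysis of the spectral algorithm

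A genie who knows the other labels can form the signed vote $(M\sigma)_i$ for vertex $i$. We show that the eigenvector computes all these votes at once. Let $\lambda=n\Delta$.

**Proposition 5.1.** *Suppose $s^2\ge L$ and $J\ge L$. For a suitable sign of the unit vector $u$,*
$$\|\sqrt n\,u-M\sigma/\lambda\|_\infty=o_P(1).$$

We assume these hypotheses throughout this section and Appendix C. Put $\Lambda=np\sqrt{\ell/d}$. By (3.1), (3.2) and Lemma 3.1, we have $\Delta\sim\Delta_0$ and
$$\lambda^2\gtrsim npL\ge L^2,\qquad \Lambda L\lesssim\lambda,\qquad \Lambda L=o(np).\tag{5.1}$$

### 5.1 Inputs to the entrywise analysis.

With probability $1-o(1)$, all vertices are regular and $\sum_i\zeta_i^2\lesssim n$. In Sections 5.1–5.2 and Appendix C we condition on such radial data. Lemma 3.1 then gives
$$|P_{ij}-p-\Delta\sigma_i\sigma_j|\lesssim\Delta(\zeta_i+\zeta_j)/\sqrt L\lesssim\Delta.\tag{5.2}$$
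Let $B_{ij}=A_{ij}-P_{ij}$ and $B_{ii}=0$. Write $B_i$ and $M_i$ for rows.

**Lemma 5.1.** $\mathbb E\|B\|=o(\lambda)$.

**Lemma 5.2.** *Let $\delta_n\to0$. There is $\varepsilon_n\to0$ with the following property. Suppose that $v$ is a function of $(\hat g_j)_{j\ne i}$ with $\|v\|_\infty\le1$ and $\|v\|_2\le\delta_n\sqrt n$. Then*
$$\mathbb P(|B_iv|>\varepsilon_n\lambda)=O(n^{-3}).$$

Lemma 5.2 takes the place of the row independence and row concentration hypotheses of [3]. With it, their leave-one-out method applies.

### 5.2 Proof of the eigenvector approximation.

*Proof of Proposition 5.1.* Let $u^\star=\sigma/\sqrt n$. Lemma 5.1, together with the Frobenius norm bound implied by (5.2), gives
$$\|M-\lambda u^\star u^{\star\top}\|=o(\lambda)$$
with probability $1-o(1)$. On this event $\|M_i\|_2=o(\lambda)$ for every $i$. So the same approximation holds for the matrix $M^{(i)}$ obtained by setting row and column $i$ to zero.

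Each of these matrices has one eigenvalue $(1+o(1))\lambda$, and all its other eigenvalues are $o(\lambda)$. With suitable signs, the top eigenvectors $u$ and $u^{(i)}$ are within Euclidean distance $\delta_n$ of $u^\star$, for a deterministic $\delta_n\to0$.

Since $u^{(i)}_i=0$, we have $(M-M^{(i)})u^{(i)}=(M_iu^{(i)})e_i$. The spectral gap gives $\|u-u^{(i)}\|_2\lesssim|M_iu^{(i)}|/\lambda$. Therefore
$$(1+o(1))\lambda u_i=M_iu^{(i)}+M_i(u-u^{(i)})=(1+o(1))M_iu^{(i)}.\tag{5.3}$$
It follows that $\|u-u^{(i)}\|_2\lesssim|u_i|$, and hence $\|u^{(i)}\|_\infty\lesssim\|u\|_\infty$.

Let $\nu_i=\max(\|u^{(i)}-u^\star\|_\infty,n^{-1/2})$, so that $\nu_i\lesssim\|u\|_\infty$. Apply Lemma 5.2 to
$$v=\nu_i^{-1}(u^{(i)}-u^\star)\mathbf 1\{\|u^{(i)}-u^\star\|_2\le\delta_n\},$$
which does not depend on $\hat g_i$. By (5.2), $\|M_i-B_i\|_2\lesssim\lambda/\sqrt n$. A union bound now gives, for all $i$,
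$$|M_i(u^{(i)}-u^\star)|\le\varepsilon_n\lambda\nu_i+C\delta_n\lambda/\sqrt n=o(\lambda)\|u\|_\infty.$$
With (5.3), this yields $\|u-Mu^\star/\lambda\|_\infty=o(\|u\|_\infty)$.

Finally, Bernstein's inequality in each row and (5.2) give $\|M\sigma\|_\infty\lesssim\lambda+\sqrt{npL}\lesssim\lambda$ with probability $1-o(1)$. Thus $\|u\|_\infty\lesssim n^{-1/2}$, and the proposition follows. ∎

### 5.3 Success of the spectral algorithm.

*Proof of Theorem 2.2.* Since $K,J\ge I$, Proposition 5.1 applies. It suffices to find a constant $\eta>0$ with
$$\mathbb P\big(\sigma_i(M\sigma)_i\le\eta\lambda\big)=o(1/n).\tag{5.4}$$
Condition only on $(\sigma_i,z_i)$, with $i$ regular, and put $x=\sigma_ix_i$. The variables $X_j=\sigma_i\sigma_jM_{ij}$, $j\ne i$, are then i.i.d. and bounded by one. Their mean is $(P_i^+-P_i^-)/2$, and their second moment is $(1+o(1))p(1-p)$.

*Case $\beta\to0$.* Both endpoints $(\theta\mp sx)/|z_i|$ equal $t_0+o(1/\sqrt\ell)$, so $\phi\sim\phi(t_0)$ between them. Hence $\mathbb EX_j=(1+o(1))\Delta x/s$. Also $\lambda=o(np)$ and $J\sim\lambda^2/(2np(1-p))$. Bernstein's inequality bounds the conditional probability in (5.4) by
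$$\exp\big(-J'(x/s-2\eta)_+^2\big),\qquad J'=(1-o(1))J.$$
The variable $Y=x/s-2\eta$ is Gaussian with mean $m=1-2\eta$ and variance $1/(2K)$. For $a\ge0$ we have $Y_+^2\ge2aY-a^2$. Taking $a=mK/(K+J')$ gives
$$\mathbb Ee^{-J'Y_+^2}\le\exp\Big(J'a^2-2J'am+\frac{J'^2a^2}K\Big)=\exp\Big(-\frac{m^2KJ'}{K+J'}\Big).$$
This is $o(1/n)$ for small $\eta$.

*Case $\beta\gtrsim1$.* Now $\Delta\asymp p$ and $P_i^\pm=p_\pm+o(p)$. If $np\gg L$, Bernstein's inequality gives (5.4) with $\eta=1/2$. Otherwise we may assume $np_\pm/L\to a_\pm<\infty$. For fixed $\vartheta>0$, Chernoff's bound gives
$$\frac1L\log\mathbb P\Big(\sum_jX_j\le\eta\lambda\Big)\le C\vartheta\eta+\frac{a_+(e^{-\vartheta}-1)+a_-(e^\vartheta-1)}2+o(1).$$
The infimum of the fraction over $\vartheta$ is $-(\sqrt{a_+}-\sqrt{a_-})^2/2=-\lim J/L\le-1-\varepsilon$. Choosing first $\vartheta$ and then $\eta$ proves (5.4). ∎

## A Proof of the edge probability estimates

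*Proof of Lemma 3.1.* If $\bar\Phi(t)\le Cp$ and $\ell|a|+\sqrt\ell|b|=o(1)$, then
$$|\bar\Phi((1+a)t+b)-\bar\Phi(t)|\lesssim p(\ell|a|+\sqrt\ell|b|).\tag{A.1}$$
Indeed, by (3.3) the right side bounds the derivative along the segment for as long as $\bar\Phi\le2Cp$. Since it is $o(p)$, that level is never reached.

For regular $i$, we have $|z_i|/\sqrt d=1+O(\zeta_i/\sqrt d+\mu^2)$. So $t_\pm$ and the argument of $P_i^\pm$ are obtained from each other by perturbations with $|a|\lesssim\zeta_i/\sqrt d+\mu^2$ and $|b|\lesssim\mu\zeta_i$. Since $\ell\le s^2$, these satisfy $\ell|a|+\sqrt\ell|b|\lesssim\kappa\zeta_i=o(1)$. The same holds for $t_{ij}$ and the argument of $\tilde P_{ij}$, with $\zeta_i+\zeta_j$ in place of $\zeta_i$.

As $\mathbb EP_i^+=p_+\le2p$, some regular value of $(\sigma_i,z_i)$ has $P_i^+\le3p$. By (A.1), $\bar\Phi(t_-)\le\bar\Phi(t_+)\le4p$. Applying (A.1) at $t_\pm$ proves (a) for everything except $P_{ij}$. For $P_{ij}$, (3.3) and (3.4) give $|P_{ij}-\bar\Phi(t_{ij})|\lesssim p\ell^2/d\lesssim p\kappa$.

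Averaging (a) over $z_i$ gives the estimate for $p_\pm$ in (b). Then $p_++p_-=2p$ gives $\bar\Phi(t_+)\asymp p$.

The interval $[t_+,t_-]$ has length $2\beta/\sqrt\ell$, so $\Delta_0\lesssim p\min(1,\beta)$ by (3.3). For the reverse bound, if $p\to0$, then $t_+\asymp\sqrt\ell$ and $\bar\Phi(t_-)\le e^{-c\beta}\bar\Phi(t_+)$. If $p\asymp1$, then $t_+\le C$ and $t_-\ge|t_+|$, so a piece of the interval of length $\gtrsim\min(1,\beta)$ lies in a fixed compact set. Finally, $p\kappa\lesssim\Delta_0/\sqrt L$ by (3.2). The rest of (c) follows from (b) and Taylor expansion. ∎

## B Proof of the density estimate

*Proof of Lemma 4.1.* Work under $\mathbb Q_i$, given $z_i$. Constants may depend on $h$ unless stated otherwise. Put $\varrho=|g|/\sqrt d=1+O(d^{-1/2})$. Let $y=(y_j)_{j\in S}$, $y'=(y'_j)_{j\in S}$ and $\delta=y'-y$. By (4.3) and (4.4),
$$\log R_i=\sum_{j\in S}\log r_j(y_j)+\frac{(|y'|^2-|y|^2)-(|g'|^2-|g|^2)}2+\sum_{k\notin S\cup\{i\}}\log\frac{1-w(y_k')}{1-w(y_k)}.\tag{B.1}$$

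The triples $(x_j,y_j,\mathbf 1\{j\in S\})$ are i.i.d. Given $x_j$, the density of $y_j$ on the event $j\in S$ is $\tau_{ij}w(t)\phi(t/\varrho)/\varrho$. Since $L/\sqrt d\lesssim\beta$, this equals $(1+O(\beta))w(t)\phi(t)$ for $|t|\le10\sqrt L$. Larger $|t|$ contribute $O(n^{-2})$ to the moments below. Moreover, $\int t^2\,dF\lesssim p\ell$. Thus (4.1) and (4.3) give
$$|S|=O_P(np),\qquad |y|^2=O_P(d/L),\qquad|\delta|^2=O_P(L/\ell).\tag{B.2}$$
In particular, $2\le|S|\le d-2$ with probability $1-o(1)$. We will also use that $x_j$ has a symmetric law, and that $x_j\mapsto-x_j$ exchanges $t_j$ with $t'_j$ and $T_j$ with $T_j^{-1}$.

**The first term.** Pair $x_j$ with $-x_j$. The two values taken by $\log r_j$ change sign. The probability of an edge is $q$ in both cases, so the contributions of edges to the mean cancel.

The probability of being a non-neighbor in $S$ is
$$(1-q)\frac{\pi_\varrho-\tilde P_{ij}}{1-\tilde P_{ij}},\qquad \pi_\varrho=\mathbb Ew(\varrho Z),\quad Z\sim N(0,1).$$
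If $w\equiv1$, this is constant and the mean is zero. Otherwise it changes by $O(p\beta)$ under the pairing, while $|\log r_j|\lesssim p\beta/\pi$ for a non-neighbor. Both implicit constants are independent of $h$. So the first term of (B.1) has mean at least $-Cnp^2\beta^2/\pi\ge-C'e^{-h}L$, which exceeds $-\varepsilon L/4$ for large $h$. Its variance is $O(np\beta^2)=O(L)$.

**The second term.** The summands $\mathbf 1\{j\in S\}((T_jy_j)^2-y_j^2)$ have second moment $O(p\beta^2)$. Given $x_j$, their mean is $\int((T_jt)^2-t^2)\,dF+O(p\beta^2+n^{-2})$. Pairing and changing variables by (4.3) gives
$$\int\big((T_jt)^2-t^2\big)dF+\int\big((T_j^{-1}t)^2-t^2\big)dF=\int\big((T_jt)^2-t^2\big)(1-r_j(t))\,dF=O(p\beta^2),$$
because $r_j=1+O(\beta)$. Hence $|y'|^2-|y|^2=O_P(L)$, and so $y^\top\delta=O_P(L)$.

Let $\Sigma=(\langle g_j,g_k\rangle/d)_{j,k\in S}$. The definition of $g'$ gives
$$\langle g,g'-g\rangle=y^\top\Sigma^{-1}\delta,\qquad|g'-g|^2=\delta^\top\Sigma^{-1}\delta.$$
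The components of the $g_j$ orthogonal to $g$ are standard Gaussian and independent of the triples above. Therefore $\Sigma=V^{-1}+yy^\top/(\varrho^2d)$, where, given the triples, $dV^{-1}$ is a Wishart matrix with $d-2$ degrees of freedom. The law of $V$ is orthogonally invariant, and $\|V-I\|=O_P(\sqrt{|S|/d})$.

Decompose $\delta$ along $y$ and $y^\perp$. The projection of $Vy$ onto $y^\perp$ has uniform direction and length at most $|y|\|V-I\|$. Consequently,
$$y^\top V\delta=(1+o_P(1))y^\top\delta+O_P(|y||\delta|/\sqrt d)=y^\top\delta+o_P(L).$$
By the Sherman–Morrison formula and (B.2),
$$y^\top\Sigma^{-1}\delta=\frac{y^\top V\delta}{1+y^\top Vy/(\varrho^2d)}=y^\top\delta+o_P(L).$$
Also $\|\Sigma-I\|=o_P(1)$, so $\delta^\top\Sigma^{-1}\delta=(1+o_P(1))|\delta|^2$. The second term of (B.1) is thus $o_P(L)$, and
$$\langle g,g'-g\rangle=O_P(L),\qquad|g'-g|^2=O_P(L/\ell).\tag{B.3}$$

**The third term.** This term is present only if $p\to0$. Condition further on $S$, $(g_j)_{j\in S}$ and all the $x_j$. This determines $g'$. By tightness, we may assume that (B.3) holds with fixed constants.

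Put $f=\sqrt{1-w}$. Since $\tau_{ik}$ is constant on the support of $1-w$, the remaining $g_k$ are i.i.d. with law
$$\nu_g(d\xi)=\frac{f(\langle g,\xi\rangle/\sqrt d)^2}{1-\pi_\varrho}\,\gamma(d\xi),$$
where $\gamma$ is standard Gaussian measure. The third term is the log likelihood ratio between the products of $\nu_{g'}$ and of $\nu_g$, plus a contribution from the normalizing constants. We have $|\partial_\varrho\pi_\varrho|\lesssim p\ell$, and $\varrho$ changes by $O(L/d)$. So that contribution is $O(np\ell L/d)=O(1)$.

The inequality $a\le e^a-1$ gives $f'^2\le\ell w$. At each point $\tilde g$ of the segment from $g$ to $g'$, the component of $g'-g$ along $\tilde g$ is $O(L/\sqrt d)$ by (B.3). Splitting $\xi$ along $\tilde g$ and its orthogonal complement yields
$$\int w\big(\langle\tilde g,\xi\rangle/\sqrt d\big)\langle g'-g,\xi\rangle^2\,d\gamma\lesssim\frac{pL}\ell+\frac{p\ell L^2}d.$$
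Integrating the derivative of $f$ along the segment and using (4.1),
$$n\int\Big(f\big(\langle g',\xi\rangle/\sqrt d\big)-f\big(\langle g,\xi\rangle/\sqrt d\big)\Big)^2d\gamma\lesssim\frac{np\ell}d\Big(\frac L\ell+\frac{\ell L^2}d\Big)=O(1/\ell)+o(1)=o(1).$$
Normalizing changes this squared Hellinger distance by at most a constant factor. The two product measures therefore have total variation distance $o(1)$, and their likelihood ratio tends to one in probability. The third term is $O_P(1)$. ∎

## C Supporting results for the spectral analysis

*Proof of Lemma 5.1.* Decoupling followed by matrix concentration is a known route to norms of kernel matrices [8]; see [7, 10] for geometric graphs. A bound of order $\sqrt{npL}$ would be comparable to $\lambda$ at the threshold. We gain a factor $o(1)$ by letting the Chernoff parameter grow.

Let $Y$ be a sum of independent positive semidefinite matrices, each of norm at most $R$. For $\vartheta>0$,
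$$\mathbb E\|Y\|\le e^\vartheta(\|\mathbb EY\|+1)+\frac R\vartheta\log(2\operatorname{tr}\mathbb EY+2).\tag{C.1}$$
This is [13, Theorem 7.2.1], with $\mathbb EY$ plus a rank-one projection as the upper bound on the mean. It extends to a separable Hilbert space by finite-dimensional projections.

Let $\mathcal K_{ij}$ be the operator on $L^2(\mathbb S)$ with kernel $k_{ij}(a,b)=\mathbf 1\{\sqrt D\langle a,b\rangle\ge t_{ij}\}-P_{ij}$. It annihilates constants. By the Funk–Hecke formula, its eigenvalue on harmonics of degree $m\ge1$ is $\int_{t_{ij}}^\infty G_m(t/\sqrt D)\psi(t)\,dt$. Here the normalized Gegenbauer polynomial has Laplace's representation
$$G_m(a)=\mathbb E\big(a+\mathrm i\sqrt{1-a^2}\,U\big)^m,$$
where $U$ is a coordinate of a uniform unit vector in $\mathbb R^{D-1}$. The base has modulus at most one, so $|G_m(a)|\le|a|+(D-1)^{-1/2}$. By (3.3) and (3.4), $\|\mathcal K_{ij}\|\lesssim p\sqrt{\ell/d}$.

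For a uniformly random set $S\subset[n]$, the matrix $B$ is four times the average of its $S\times S^c$ block, padded with zeros. It suffices to bound this block $B'$ for fixed $S$.

For $j\notin S$, let $\varphi_j=(k_{ij}(\cdot,\hat g_j))_{i\in S}\in\bigoplus_{i\in S}L^2(\mathbb S)$. These vectors are independent, and $\|\varphi_j\|^2\lesssim np$. Their Gram matrix is
$$\Gamma=\mathbb E[B'^\top B'\mid(\hat g_j)_{j\notin S}],$$
so $\|\Gamma\|=\|\sum_j\varphi_j\otimes\varphi_j\|$. The last sum has mean $\mathcal K\mathcal K^*$, where the block operator $\mathcal K=(\mathcal K_{ij})_{i\in S,j\notin S}$ has norm $O(\Lambda)$. Taking $\vartheta=\log L$ in (C.1) and using (5.1),
$$\mathbb E\|\Gamma\|\lesssim L(\Lambda^2+1)+\frac{npL}{\log L}\lesssim\frac{\lambda^2}{\log L}.$$

Outside an event of probability $n^{-5}$, every row of $B'$ has squared norm at most $Cnp$. Given $(\hat g_j)_{j\notin S}$, the rows are independent. Replace any longer row by zero, and apply (C.1) conditionally with $\vartheta=\frac12\log\log L$. This gives
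$$\mathbb E\|B'\|^2\lesssim\sqrt{\log L}\,(\mathbb E\|\Gamma\|+1)+\frac{npL}{\log\log L}+n^{-3}=o(\lambda^2).\qquad∎$$

*Proof of Lemma 5.2.* We reveal $\hat g_i$ gradually along a diffusion, as in heat-flow proofs of Brascamp–Lieb inequalities [5]. The dependence within the row then appears as a drift, which we bound uniformly over the weights.

**A supermartingale.** Let $H_r$ be the semigroup on $\mathbb S$ generated by the Laplacian divided by $D-2$, and write $|\nabla f|_*=|\nabla f|/\sqrt{D-2}$. This semigroup satisfies the curvature condition $CD(1,\infty)$. By [4, Theorems 3.2.4 and 4.7.2],
$$|\nabla H_rf|_*\le e^{-r}H_r|\nabla f|_*,\qquad|\nabla H_rf|_*\le b(r)\|f\|_\infty,\qquad b(r)=(e^{2r}-1)^{-1/2}.\tag{C.2}$$
Realize $\hat g_i$ as $X_0$, where $(X_{-r})_{r\ge0}$ is the stationary diffusion, independent of the other directions. The other directions are included in the filtration from the start.

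Let $f_j$ be the indicator of the cap around $\hat g_j$ for which $A_{ij}=f_j(\hat g_i)$. As $r$ decreases from $\infty$ to $0$, the process $m_j=H_rf_j(X_{-r})$ is a martingale running from $P_{ij}$ to $A_{ij}$. Put $c_j=|\nabla H_rf_j|_*(X_{-r})$. The gradient is parallel to the unit tangent vector $\omega_j$ at $X_{-r}$ that points toward $\hat g_j$. Define
$$\Theta(r)=\sup_{|\gamma_j|\le c_j}\Big|\sum_{j\ne k}\gamma_j\gamma_k\langle\omega_j,\omega_k\rangle\Big|.$$

For $\vartheta>0$, consider $\Pi=\prod_j(1+(e^{\vartheta v_j}-1)m_j)$. It is affine in each $m_j$, and $|\partial\log\Pi/\partial m_j|\le e^\vartheta-1$. By Itô's formula its drift is at most $(e^\vartheta-1)^2\Theta\,\Pi$. Hence $\Pi\exp(-(e^\vartheta-1)^2\int_r^\infty\Theta)$ is a nonnegative supermartingale. Use Markov's inequality and the bound $\log(1+(e^a-1)P)\le P(a+a^2e^{|a|})$. With probability at least $1-n^{-3}$,
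$$\vartheta B_iv\le Cp\vartheta^2e^\vartheta\|v\|_2^2+3L+(e^\vartheta-1)^2\int_0^\infty\Theta(r)\,dr.\tag{C.3}$$

**The drift at a fixed time.** The quantity $\Theta$ does not involve $v$, so we may now average over the other directions. Given $X_{-r}$, the $c_j$ are independent. The $\omega_j$ are independent uniform unit vectors in dimension $D-1$, and are independent of $c=(c_j)_j$. Let $q=\lceil3L\rceil$. We claim that, given $c$,
$$\|\Theta\|_{L^q}\lesssim\frac1d\big(\|c\|_1+\sqrt q\|c\|_2\big)\big(\sqrt d\|c\|_2+\|c\|_1\big).\tag{C.4}$$

By Jensen's inequality, we may replace the $\omega_j$ by standard Gaussian vectors $N_j$ and multiply by $O(1/d)$. Averaging over bipartitions then reduces the problem to bounding
$$\sup_{|\gamma_j|\le c_j}\ \sup_{a\in\mathcal Z}\ \sum_{j\in S}\gamma_j\langle N_j,a\rangle,\qquad\mathcal Z=\Big\{\sum_{k\notin S}\gamma_kN_k:|\gamma_k|\le c_k\Big\}.$$
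Chevet's inequality [14, Theorem 8.7.1] and Gaussian concentration give, for a standard Gaussian matrix $G$ and bounded sets $\mathcal U,\mathcal V$,
$$\Big\|\sup_{a\in\mathcal U,a'\in\mathcal V}a^\top Ga'\Big\|_{L^q}\lesssim\operatorname{wd}(\mathcal U)\operatorname{rad}(\mathcal V)+\operatorname{rad}(\mathcal U)\operatorname{wd}(\mathcal V)+\sqrt q\operatorname{rad}(\mathcal U)\operatorname{rad}(\mathcal V).$$
Here $\operatorname{wd}$ is Gaussian width and $\operatorname{rad}$ is the largest Euclidean norm.

The box $\{|\gamma_j|\le c_j\}$ has width at most $\|c\|_1$ and radius $\|c\|_2$. Applying the inequality to the box and the unit ball gives $\|\operatorname{rad}\mathcal Z\|_{L^q}\lesssim\|c\|_1+\sqrt d\|c\|_2$. Also $\operatorname{wd}(\mathcal Z)\le\sum_kc_k|N_k|$, which has $L^q$ norm $O(\sqrt d\|c\|_1)$. Applying the inequality again, to the box and $\mathcal Z$ given $(N_k)_{k\notin S}$, proves (C.4).

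**Integration over time.** Approximating $f_j$ by smooth functions in (C.2) gives
$$c_j\le b(r),\qquad\mathbb Ec_j\lesssim e^{-r}\psi(t_{ij})\lesssim e^{-r}p\sqrt\ell.$$
Moreover, $2\int_0^\infty\mathbb Ec_j^2\,dr=\operatorname{Var}(A_{ij})\lesssim p$. Let $n_1(r)$ and $n_2(r)$ be the $L^{2q}$ norms of $\|c\|_1$ and $\|c\|_2$. Bernstein's inequality gives
$$n_1\lesssim e^{-r}np\sqrt\ell+Lb(r),\qquad n_2^2\lesssim\sum_j\mathbb Ec_j^2+Lb(r)^2.$$
Let $r_0=n^{-20}$, so that $\int_{r_0}^\infty b^2\lesssim L$. Then
$$\int_{r_0}^\infty n_2^2\lesssim np+L^2,\qquad\int_{r_0}^\infty(n_1+\sqrt q\,n_2)^2\lesssim(np)^2\ell+L^3\lesssim(np)^2\ell.$$
The last step holds because either $np\ge\sqrt n$, or $\ell\ge L/2$ and $np\ge L$. By (C.4), Minkowski's inequality, Cauchy–Schwarz and (5.1),
$$\Big\|\int_{r_0}^\infty\Theta\Big\|_{L^q}\lesssim\Lambda\sqrt{np}+\Lambda L+\Lambda^2=o(\lambda^2/L).$$
For $r<r_0$, we have $\Theta\le n\|c\|_2^2$ and $\mathbb Ec_j^2\lesssim r^{-1/2}$, so $\mathbb E\int_0^{r_0}\Theta\lesssim n^{-8}$. By Markov's inequality, $\int_0^\infty\Theta=o(\lambda^2/L)$ with probability $1-O(n^{-3})$.

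Finally, take $\vartheta=hL/\lambda$ in (C.3), with $h$ fixed. By (5.1), $\vartheta=O(h)$ and $\vartheta np=O(h\lambda)$. Thus
$$B_iv\le C_h\delta_n^2\lambda+3\lambda/h+o(\lambda).$$
The same bound holds for $-v$. Letting $h\to\infty$ sufficiently slowly completes the proof. ∎
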